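\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace*{1cm}
\begin{center}
{\large\bf On the universality of apparent collapse -- from von Neumann's
model to arbitrary interactions}
\vspace{1cm}

\begin{abstract}
Decoherence makes a superposition look like an ensemble if the interaction
with the environment is of measurement type. I show, with optimal error,
that the same holds for every interaction. If a $d$-level system is coupled
in any way to $n$ fragments, one process of measurement and preparation
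reproduces what is seen by groups of at most $r$ fragments, overlapping or
not, with a total weighted error of order $dr\ln n$. For $r\geq4$ and large
$n$ this order is attained, logarithm included. It follows that all
deviations larger than $\varepsilon$ can be confined to a region whose size
grows like $\varepsilon^{-1}\ln(1/\varepsilon)$, compared with
$\varepsilon^{-2}$ in earlier work. The proof bounds the energy that a small
system can gain by becoming entangled with an interacting many-body system.
\end{abstract}
\end{center}
\end{titlepage}

\begin{quote}
\ldots the best possible knowledge of a whole does not necessarily include
the best possible knowledge of all its parts \ldots
\vskip 3mm
Erwin Schr\"odinger, on entangled systems (1935)
\end{quote}

\section{Apparent collapse and its generality}

Must classical concepts be put into quantum theory by hand? Kiefer
\cite{Kiefer} argues that they need not, because decoherence
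\cite{Zeh,deco} supplies them. In his account, an interaction of von
Neumann's form leads to a state
\be
\sum_k c_k\,|k\rangle|\Phi_k\rangle|E_k\rangle \label{vN}
\ee
of system, apparatus and environment. If the $|E_k\rangle$ are orthogonal
and the environment is ignored, (\ref{vN}) cannot be told apart from an
ensemble of outcomes. This argument presupposes a special interaction, and
it leaves out the parts of the environment from which observers obtain
their information \cite{Zurek}.

Brand\~ao, Piani and Horodecki \cite{BPH} discovered that part of the
conclusion survives without any assumption on the dynamics. For most
fragments of a large environment, everything happens approximately as if
one fixed measurement had been performed on the system. Their error
decreases with the cube root of the number of fragments. Extensions to
systems of infinite dimension can be found in \cite{Knott,Cola}.

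Qi and Ranard \cite{QR} then showed that the exceptional fragments can be
collected in a region $Q$, the ``quantum Markov blanket'', whose size is
independent of the size of the environment. With the improvement due to
Corr\^ea, Lami and Palazuelos \cite{CLP}, their result is as follows. For a
system of dimension $d$, all groups of $r$ fragments outside $Q$ are
described by one measurement, up to an error $\varepsilon$ in diamond norm,
with
\be
|Q|=O\!\left(\frac{d^4\,r\ln d}{\varepsilon^2}\right). \label{QRb}
\ee
To my knowledge this is the best general bound in the literature. The
square of $\varepsilon$ comes from Pinsker's inequality.

Related statements are known as de Finetti theorems. For symmetric states
and channels they give an error of order $1/n$, with a constant that grows
with the dimension of the fragments \cite{CdA,CKMR}. The recent bounds of
Jeronimo, Wu and Xu for a system and one of $n$ equivalent fragments are
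free of that dimension, and are of order $n^{-1/2}$ \cite{JWX,JWX2}.

Here I determine the order of the total error in the worst case. The
setting has three features:
\begin{itemize}
\item Neither the interaction nor the dimensions of the fragments are
      restricted, and no symmetry is assumed.
\item The groups of fragments held by different observers may overlap.
\item All observers must be served by one ensemble of states of the
      {\em whole} environment.
\end{itemize}
Section~2 states the result and reduces it to an operator inequality, which
is proved in Sec.~3. Section~4 shows that both are optimal.

\section{The emergence of one ensemble for all local observers}

Let $S$ be a system of dimension $d\geq2$, and let
$E=E_1\otimes\cdots\otimes E_n$ consist of fragments of arbitrary finite
dimensions. The evolution is any channel (completely positive,
trace-preserving map) $\Lambda$ from $S$ to $E$. The system itself, at the
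later time, may be one of the fragments. An apparent collapse is described
by a {\em measure-and-prepare channel},
\be
{\cal M}(\rho)=\sum_k\tr(M_k\rho)\,\sigma_k\ ,\qquad M_k\geq0\ ,\quad
\sum_kM_k=1\ , \label{mp}
\ee
where the $\sigma_k$ are states of $E$.

An observer holds a group $R\subseteq\{1,\ldots,n\}$ of fragments, see
Fig.~1. Write $\Lambda_R$ and ${\cal M}_R$ for the channels obtained by
tracing out the others. The observer may also hold a reference system with
which $S$ was initially entangled. For an initial state $\varphi$ of
reference and system, the error of the description (\ref{mp}) is the trace
norm
\be
\Delta_R(\varphi)=\big\|\big({\rm id}\otimes(\Lambda_R-{\cal M}_R)\big)
(\varphi)\big\|_1\ .
\ee
Its supremum over $\varphi$ is the diamond norm
$\|\Lambda_R-{\cal M}_R\|_\diamond$.

\begin{figure}[ht]
\begin{center}
\setlength{\unitlength}{1cm}
\begin{picture}(10,2.2)(0,-0.6) \thicklines
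\put(0,0){\framebox(1.4,1){$S$}}
\put(1.4,0.5){\vector(1,0){1.3}}
\put(1.9,0.7){$\Lambda$}
\put(3.2,0){\framebox(1,1){$E_1$}}
\put(4.7,0){\framebox(1,1){$E_2$}}
\put(6.2,0){\framebox(1,1){$E_3$}}
\put(7.9,0.4){$\cdots$}
\put(8.9,0){\framebox(1,1){$E_n$}}
\put(2.95,-0.5){\dashbox{0.1}(3,1.7){}}
\put(4.45,-0.2){\dashbox{0.1}(3,1.7){}}
\end{picture}
\end{center}
\caption{An arbitrary evolution, and two observers whose groups of
fragments overlap.}
\end{figure}

Fix an integer $r\geq1$ and a number $N\geq1$. I call numbers $w_R\geq0$,
defined for $1\leq|R|\leq r$, a {\em system of weights} if
\be
\sum_{R\ni i}w_R\leq1\quad\mbox{for every }i\ ,\qquad\sum_Rw_R\leq N\ .
\label{weights}
\ee
The first condition says that no fragment is counted more than once in
total. For $N=n$ it implies the second.

\begin{theorem}\label{main}
There is a universal constant $C$ with the following property. For every
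channel $\Lambda$ and all $r,N$ there is a measure-and-prepare channel
${\cal M}$ such that
\be
\sum_Rw_R\,\Delta_R(\varphi)\leq C\,d\,r\ln(3N) \label{sumrule}
\ee
for all initial states $\varphi$ and all systems of weights.
\end{theorem}
The proof gives $C=2\times10^8$; I have not tried to optimise it. There
are two immediate consequences. Both use the Choi operator
$J_\Lambda=\sum_{\alpha\beta}|\alpha\rangle\langle\beta|\otimes
\Lambda(|\alpha\rangle\langle\beta|)$, which I regard as an operator on
$S\otimes E$. Up to an isometry of the reference, the outputs for pure
$\varphi$ are the operators $\rho^{1/2}J_\Lambda\rho^{1/2}$, where $\rho$
is a density matrix on $S$. Mixed $\varphi$ are covered by purification.

The first consequence is static. Every state $\rho_{SE}$ has the form
$\rho_S^{1/2}J_\Lambda\rho_S^{1/2}$ for some $\Lambda$. Hence there is an
ensemble $\sigma_{SE}=\sum_kp_k\,\rho_k\otimes\sigma_k$, with
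$\sigma_S=\rho_S$, such that
\be
\sum_Rw_R\,\|\rho_{SR}-\sigma_{SR}\|_1\leq C\,d\,r\ln(3N) \label{static}
\ee
for all systems of weights. Consider a sum of terms that each involve $S$
and at most $r$ fragments, with total norm at most one per fragment. Its
expectation value may be of order $n$, but the entangled state and the
ensemble differ in it only by $O(dr\ln n)$.

The second consequence concerns the blanket. The diamond norm is at most
the trace norm of the Choi operator, which is $d$ times the error for
$\rho=1/d$. Therefore
\be
\sum_Rw_R\,\|\Lambda_R-{\cal M}_R\|_\diamond\leq C\,d^2r\ln(3N)\ .
\label{diamond}
\ee
Given $0<\varepsilon\leq1$, put $y=Cd^2r/\varepsilon$ and
$N=\lceil2y\ln(3y)\rceil$. Then $N>y\ln(3N)$, so (\ref{diamond}) forbids
$N$ disjoint groups with errors above $\varepsilon$. Let $Q$ be the union
of a maximal disjoint family of such groups. Then {\em every} group of at
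most $r$ fragments outside $Q$ has error at most $\varepsilon$, and
\be
|Q|\leq rN=O\!\left(\frac{d^2r^2}{\varepsilon}\,
\ln\frac{dr}{\varepsilon}\right). \label{blanket}
\ee
Up to the logarithm, this halves the exponents of both $d$ and
$1/\varepsilon$ in (\ref{QRb}). It has a higher power of $r$, so that
(\ref{QRb}) remains preferable for groups larger than about
$d^2/\varepsilon$.

The exponent of $1/\varepsilon$ cannot be lowered further. Let a qubit be
delivered to one of $n$ fragments at random, the others receiving an
orthogonal blank state. Let $\Pi$ project on the qubit sector of a fragment
and $\Phi$ on the Bell state used as input. The observable $\Pi-2\Phi$ has
norm one and is non-negative on separable states, but its actual mean is
$-1/n$. For $n<1/\varepsilon$, every fragment must thus belong to $Q$.

Where does Theorem~\ref{main} come from? For a Hermitian operator $H$ on
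$S\otimes E$ and vectors $a,b\in\mathbb{C}^d$, define operators on $E$ by
\be
X(b,a)=\langle b|H|a\rangle\ ,\qquad X(a)=X(a,a)\ .
\ee
If $X(a)\geq0$ for all $a$, then $H$ is called {\em block-positive}: only
entanglement between $S$ and $E$ can make its mean negative. The question
is how negative it can become.

To express that $H$ consists of few-body terms, I use the following
seminorms. For an operator $Z$ on $E$ and $0\leq\kappa\leq1$, let
$\nu_\kappa(Z)$ be the infimum of all $c$ for which there is a
decomposition $Z=z\,1+\sum_{R\neq\emptyset}Z_R$, with $Z_R$ acting on the
group $R$ (now of any size), such that
\be
\max_i\sum_{R\ni i}\e^{\kappa|R|/r}\|Z_R\|\leq c\ ,\qquad
\sum_R\e^{\kappa|R|/r}\|Z_R\|\leq Nc\ . \label{nu}
\ee
I call $H$ {\em $\kappa$-admissible} if it is block-positive and
$\nu_\kappa(X(b))\leq1$ for all unit vectors $b$. From now on, $L=\ln(3N)$.

\begin{theorem}\label{energy}
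Every $1$-admissible $H$ satisfies $H\geq-C_0\,d\,r\,L$, where
$C_0=2.4\times10^7$.
\end{theorem}
Terms acting on $S$ alone are not restricted by (\ref{nu}), while
interactions within $E$ are allowed. The theorem therefore says that a
$d$-level system coupled to an interacting medium gains at most $O(drL)$ in
energy, relative to the best product state of system and medium. For a
central system with many identical, non-interacting neighbours, it is known
that this gain vanishes per neighbour \cite{RW}; see \cite{BH} for
quantitative results on product states.

Theorem~\ref{main} follows by duality. The Choi operators of the channels
(\ref{mp}) form the compact convex set ${\cal S}$ of separable operators
$J$ with $\tr_EJ=1$ \cite{HSR}. Let ${\cal T}$ be the convex hull of all
operators
\be
H=\sum_Rw_R\,\rho^{1/2}W_R\,\rho^{1/2}\ , \label{test}
\ee
where $w$ is a system of weights, $\rho$ is a density matrix on $S$, and
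$W_R$ is Hermitian, acts on $S$ and $R$, and has norm at most one. This set
is compact as well. The largest value of the left-hand side of
(\ref{sumrule}) is $\max_{H\in{\cal T}}\tr H(J_{\cal M}-J_\Lambda)$. By
the minimax theorem, it suffices to show for each fixed $H\in{\cal T}$ that
\be
\min_{J\in{\cal S}}\tr HJ\leq\tr HJ_\Lambda+2\e\,C_0\,drL\ . \label{goal}
\ee

The cone of block-positive operators is dual to the separable cone. Conic
duality then gives
\be
\min_{J\in{\cal S}}\tr HJ=\sup\{\tr T:\ H-T\otimes1\mbox{ is
block-positive}\}\ ,
\ee
with $T$ Hermitian on $S$. There is no duality gap, because a large
negative multiple of the identity is strictly feasible. For (\ref{test})
one has $\nu_1(X(b))\leq\e\,\langle b|\rho|b\rangle$. The same holds for
every $H\in{\cal T}$ with a suitably averaged $\rho$. Put
$\rho'=\rho+1/d$, which is invertible and has trace $2$. For feasible $T$,
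the operator $\e^{-1}\rho'^{-1/2}(H-T\otimes1)\rho'^{-1/2}$ is
$1$-admissible. Theorem~\ref{energy} gives
\be
H-T\otimes1\geq-\e\,C_0\,drL\;\rho'\otimes1\ .
\ee
Taking the trace with $J_\Lambda$ and using $\tr_EJ_\Lambda=1$, one obtains
(\ref{goal}).

\section{The energy of entanglement}

If the operators $X(a)$ all commuted, block-positivity would imply
$H\geq0$. The proof of Theorem~\ref{energy} treats their commutators as a
correction. This correction turns out to be an admissible operator of
smaller size, so that the problem can be iterated.

I first need estimates for commutators. The seminorms $\nu_\kappa$ increase
with $\kappa$ and are invariant under taking adjoints. If $Z$ is traceless,
the scalar $z$ in its decomposition is bounded by the norm of the
remainder, so that
\be
\|Z\|\leq2N\nu_0(Z)\qquad(\tr Z=0)\ . \label{traceless}
\ee
For $0<\delta\leq\kappa$ one has
\be
\nu_{\kappa-\delta}([Z,Z'])\leq\frac{4r}{\e\delta}\,
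\nu_\kappa(Z)\,\nu_\kappa(Z')\ . \label{comm}
\ee
Indeed, $[Z_R,Z'_{R'}]$ acts on $R\cup R'$, has norm at most
$2\|Z_R\|\|Z'_{R'}\|$, and vanishes unless $R$ meets $R'$. Summing over
$R'$ at fixed $R$ produces a factor $|R|$, and
$|R|\,\e^{-\delta|R|/r}\leq r/(\e\delta)$. A given fragment in $R\cup R'$
belongs to $R$ or to $R'$, which accounts for the remaining factor $2$. The
total weight in (\ref{nu}) is estimated in the same way. Estimates of this
kind are standard; I borrow their use in an iteration with decreasing
$\kappa$ from \cite{ADHH}.

Suppose more generally that an increasing family of seminorms obeys
\be
p_{\kappa-\delta}([Z,Z'])\leq\frac{\gamma}{\e\delta}\,
p_\kappa(Z)\,p_\kappa(Z')\ . \label{scale}
\ee
Apply this $k$ times with steps $\delta/k$, and use $k^k\leq\e^kk!$. The
$k$-fold commutator of $X$ with $Z$ is then bounded by
$k!\,(\gamma p_\kappa(X)/\delta)^k\,p_\kappa(Z)$. Summing the exponential
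series gives
\be
p_{\kappa-\delta}\big(\e^{sX}Z\e^{-sX}-Z\big)\leq2x\,p_\kappa(Z)
\quad\mbox{if}\quad x:=\frac{|s|\gamma\,p_\kappa(X)}{\delta}\leq\frac12\ .
\label{flow}
\ee

Locality alone is not enough. Commutators must also be small on states of
low energy. For a Hermitian $K\geq1$ on $E$, define the relative norm
$\|Z\|_K=\|K^{-1/2}ZK^{-1/2}\|$.

\begin{lemma}\label{bern}
Let $K\geq1$ and $\nu_{1/2}(K)\leq c$. If $\nu_{1/2}(Z)\leq1$ and
$\|Z\|_K\leq1$, then $\|[K,Z]\|_K\leq16\,\e\,c\,rL$.
\end{lemma}
Consider the entire function $F(s)=K^{-1/2}\e^{sK}Z\e^{-sK}K^{-1/2}$. Its
norm depends only on ${\rm Re}\,s$, and is at most $1$ for
${\rm Re}\,s=0$. Let $\beta=1/(16cr)$. Use (\ref{flow}) for the seminorms
$\nu$, with $\gamma=4r$ and $\kappa=\delta=1/2$. Together with
(\ref{traceless}) and $K\geq1$, it gives $\|F(\pm\beta)\|\leq1+2N\leq\e^L$.
By the three-lines theorem, $\|F(s)\|\leq\e^{L|{\rm Re}\,s|/\beta}$ for
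$|{\rm Re}\,s|\leq\beta$. Cauchy's estimate on the circle $|s|=\beta/L$
yields $\|F'(0)\|\leq\e L/\beta$, which proves the lemma.

This is where the logarithm enters. The lemma is a version of Bernstein's
inequality. It rests on the fact that local operators rarely transfer much
energy \cite{AKL}.

\begin{lemma}\label{combined}
Let $K\geq1$ and $\nu_{1/2}(K)\leq2$. Then the norms
$p_\kappa(Z)=\max\{\nu_\kappa(Z),\|Z\|_K\}$ obey {\rm(\ref{scale})} for
$1/2\leq\kappa-\delta<\kappa\leq1$, with $\gamma=2300\,rL$.
\end{lemma}
In view of (\ref{comm}), only the relative norm has to be estimated.
Normalise to $p_\kappa(Z)=p_\kappa(Z')=1$, and let $Z$ first be Hermitian.
Then $K'=2K+Z$ satisfies $K\leq K'\leq3K$ and $\nu_{1/2}(K')\leq5$. In
particular, $\|\cdot\|_{K'}\leq\|\cdot\|_K\leq3\|\cdot\|_{K'}$. Apply
Lemma~\ref{bern} to both terms in
\[
[Z,Z']=[K',Z']-2[K,Z']\ .
\]
This gives $\|[Z,Z']\|_K\leq(240+64)\,\e\,rL$. For general $Z$ the bound
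doubles. Since $\delta\leq1/2$, one has $608\,\e\,rL\leq\gamma/(\e\delta)$,
and the lemma follows.

The next ingredient is a positivity property which holds for any $H$. It is
a special case of the Bochner--Kodaira identity of complex geometry
\cite{Demailly}, where block-positivity and positivity are named after
Griffiths and Nakano, respectively. I derive it directly.

Write $H=\sum|\alpha\rangle\langle\beta|\otimes X_{\alpha\beta}$. For
$a\in\mathbb{C}^d$ put $X=X(a)$, $G=\e^{-X}$ and $t=|a|^2$. Let
$\partial_\beta=\partial/\partial a_\beta$ and
$\bar\partial_\alpha=\partial/\partial\bar a_\alpha$. Define a Hermitian
operator $\Theta=\Theta(a)$ on $S\otimes E$ by its blocks
\be
\Theta_{\alpha\beta}=G^{-1/2}\big[(\bar\partial_\alpha G)\,G^{-1}
(\partial_\beta G)-\bar\partial_\alpha\partial_\beta G\big]G^{-1/2}\ .
\label{curv}
\ee
Abbreviate $Z^{(s)}=\e^{-sX}Z\e^{sX}$ and $Y_\alpha=\bar\partial_\alpha X$,
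and let $s,s'$ range over $[-1/2,1/2]$. Duhamel's formula gives
\begin{align*}
G^{-1/2}(\bar\partial_\alpha G)G^{-1/2}&=-\int Y_\alpha^{(s)}\dd s\ ,\\
G^{-1/2}(\bar\partial_\alpha\partial_\beta G)G^{-1/2}
&=-\int X_{\alpha\beta}^{(s)}\dd s\\
&\quad+\iint_{s<s'}\big(Y_\alpha^{(s)}(Y_\beta^\dagger)^{(s')}
+(Y_\beta^\dagger)^{(s)}Y_\alpha^{(s')}\big)\,\dd s\,\dd s'\ .
\end{align*}
On inserting this into (\ref{curv}), the products combine to a commutator.
With $a=\sqrt t\,u$, one finds for every vector $b$
\be
\langle b|\Theta|b\rangle=\int X(b)^{(s)}\dd s
+t\iint_{s>s'}\big[X(b,u)^{(s)},X(u,b)^{(s')}\big]\,\dd s\,\dd s'\ .
\label{theta}
\ee

Now fix a non-zero vector $\psi=\sum_\alpha|\alpha\rangle\otimes\psi_\alpha$
and a number $\tau>0$. Put $v=\e^{-X/2}\psi$. On the ball $t<\tau$
introduce the weight $f=(\tau-t)^{d+1}$ and the average
\be
\av{O}=\frac{\int f\,\langle v|O(a)|v\rangle\,\dd^{2d}a}
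{\int f\,\|v\|^2\,\dd^{2d}a}\ .
\ee

\begin{lemma}\label{bochner}
If $H$ is block-positive, then $\av{\Theta}\geq-(4d+2)/\tau$ and
$\av{X}\leq d$.
\end{lemma}
The function $fG$, extended by zero, is twice continuously differentiable
with compact support. The integral of
$\bar\partial_\alpha\partial_\beta(fG)$ therefore vanishes. Replace $G$ by
$fG$ in the square bracket of (\ref{curv}), take the matrix element between
$\psi_\alpha$ and $\psi_\beta$, sum, and integrate. The result is
\be
\int f\,\langle v|\Theta+\Omega|v\rangle\,\dd^{2d}a
=\int\Big\|(fG)^{-1/2}\sum_\beta\partial_\beta(fG)\,\psi_\beta\Big\|^2
\dd^{2d}a\geq0\ , \label{BK}
\ee
where $\Omega_{\alpha\beta}=-\bar\partial_\alpha\partial_\beta\ln f$.
Explicitly,
\[
\Omega=\frac{d+1}{\tau-t}+\frac{(d+1)\,|a\rangle\langle a|}{(\tau-t)^2}
\leq\frac{(d+1)\,\tau}{(\tau-t)^2}\ .
\]

Fix the direction $u$ and decompose $\psi$ into eigenvectors of $X(u)$. An
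eigenvalue $x\geq0$ contributes the radial measure
$t^{d-1}f\,\e^{-tx}\dd t$. The bound on $\Omega$ increases with $t$, while
$\e^{-tx}$ decreases, so its mean is largest for $x=0$. There it is a ratio
of Euler beta integrals,
\[
\frac{d+1}{\tau}\,\frac{{\rm B}(d,d)}{{\rm B}(d,d+2)}=\frac{4d+2}{\tau}\ .
\]
With (\ref{BK}) this proves the first assertion. The second follows by
partial integration, because $f$ decreases:
\[
\int_0^\tau t^{d}f\,x\,\e^{-tx}\dd t=\int_0^\tau(t^df)'\,\e^{-tx}\dd t
\leq d\int_0^\tau t^{d-1}f\,\e^{-tx}\dd t\ .
\]

The iteration can now be carried out. Keep the Hilbert spaces, $r$ and $N$
fixed. Let $B(\kappa)$ be the smallest non-negative number such that all
$\kappa$-admissible operators are at least $-B(\kappa)$. I shall use the
polarisation identity
\be
X(b,u)=\frac14\sum_{k=0}^3{\rm i}^k\,X(u+{\rm i}^kb)\ . \label{pol}
\ee
It shows first that $B(\kappa)$ is bounded. In fact, $\tr_EH\geq0$ for
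admissible $H$. By (\ref{traceless}) and (\ref{pol}), the traceless parts
of the blocks $X_{\alpha\beta}$ have norm at most $4N$. Hence
\be
B(\kappa)\leq4Nd^2\ . \label{apriori}
\ee

Let $H$ be $\kappa$-admissible, and let $H\psi=-B_0\psi$ with $B_0>0$.
Choose $\delta>0$ with $\kappa-2\delta\geq1/2$, and set
\[
\tau=\frac{\delta}{36\gamma}\ ,\qquad\theta=\frac{\gamma t}{\delta}\ ,
\qquad\eta=6\theta=\frac{t}{6\tau}\leq\frac16\ ,
\]
with $\gamma$ from Lemma~\ref{combined}. For each $a=\sqrt t\,u$ in the
ball, define the Hermitian operators
\be
H'=\tfrac12\big(H^{(1/2)}+H^{(-1/2)}\big)\ ,\qquad
\tilde H=(1+\eta)H'-\Theta+\eta\,\big(X(u)+1\big)\ . \label{aux}
\ee
The crucial claim is that $2\tilde H$ is $(\kappa-2\delta)$-admissible.

To see this, fix a unit vector $b$, and use the norms $p$ of
Lemma~\ref{combined} with
\[
K=X(b)+X(u)+1\ .
\]
Block-positivity gives $p_\kappa(X(b))\leq1$ and $p_\kappa(X(u))\leq1$. The
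four operators $X(u+{\rm i}^kb)/4$ in (\ref{pol}) are positive. Their sum
is $K-1$, and their seminorms $\nu_\kappa$ add up to at most $2$. Hence
$p_\kappa(X(b,u))\leq2$, and likewise for the adjoint $X(u,b)$.

Since $p_\kappa(X)\leq t$, Eq.~(\ref{flow}) gives
$p_{\kappa-\delta}(Z^{(s)}-Z)\leq\theta\,p_\kappa(Z)$ for $|s|\leq1/2$. In
particular, both entries of the commutator in (\ref{theta}) have
$p_{\kappa-\delta}\leq3$. By (\ref{scale}), the second term of
(\ref{theta}) then has $p_{\kappa-2\delta}\leq9\theta/(2\e)\leq2\theta$.
Consequently
\[
p_{\kappa-2\delta}\big(\langle b|H'|b\rangle-X(b)\big)\leq\theta\ ,\qquad
p_{\kappa-2\delta}\big(\langle b|\Theta|b\rangle-X(b)\big)\leq3\theta\ .
\]
Inserting this into (\ref{aux}), one finds
\be
p_{\kappa-2\delta}\big(\langle b|\tilde H|b\rangle-\eta K\big)
\leq(1+\eta)\theta+3\theta\leq\eta\ .
\ee
The relative norm in this inequality shows that
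$\langle b|\tilde H|b\rangle\geq0$. The seminorm shows that
$\nu_{\kappa-2\delta}(\langle b|\tilde H|b\rangle)\leq3\eta\leq1/2$. This
proves the claim, and so $\tilde H\geq-B(\kappa-2\delta)/2$.

On the other hand, $H^{(1/2)}v=\e^{-X/2}H\psi=-B_0v$, and therefore
$\av{H'}=-B_0$, the identity holding for each $a$ separately. Since
$B_0>0$, the term $\eta H'$ has negative mean. Averaging $\tilde H$, and
using $\eta X(u)=X/(6\tau)$ and Lemma~\ref{bochner}, one obtains
\[
B_0\leq\frac{4d+2}{\tau}+\frac{d}{6\tau}+\frac16
+\frac12B(\kappa-2\delta)\leq\frac{6d}{\tau}+\frac12B(\kappa-2\delta)\ .
\]
As $H$ was arbitrary,
\be
B(\kappa)\leq\frac{216\,\gamma d}{\delta}+\frac12\,B(\kappa-2\delta)\ .
\label{rec}
\ee
Start from $\kappa=1$ and use the steps $\delta_k=\frac1{12}(2/3)^k$,
$k=0,1,\ldots$ Then $\sum_k2\delta_k=1/2$, so that $\kappa$ stays above
$1/2$, and $\sum_k2^{-k}/\delta_k=48$. The remainder tends to zero by
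(\ref{apriori}). Thus $B(1)\leq216\times48\,\gamma d\leq C_0\,drL$, which
completes the proof of Theorems~\ref{energy} and~\ref{main}.

\section{Limits of classicality}

One might suspect that the logarithm is an artefact of Lemma~\ref{bern}.
This is not the case.

\begin{theorem}\label{lower}
Let $d\geq2$, $r\geq4$ and $N\geq\max\{(dr)^4,\e^{210}\}$. There are a pure
state $\rho_{SE}$, with $E$ consisting of at most $N$ qubits, and a system
of weights, such that
\be
\sum_Rw_R\,\|\rho_{SR}-\sigma_{SR}\|_1\geq\frac{d\,r\ln N}{4\times10^5}
\ee
for every separable $\sigma_{SE}$ with $\sigma_S=\rho_S$.
\end{theorem}
Thus (\ref{static}), and with it (\ref{sumrule}), is optimal in $d$, $r$
and $N$ simultaneously. The idea is to build a cluster of $m$ qubits in
which a local operator creates only one excitation, of energy about $m$ and
amplitude $\e^{-O(m)}$. Exponentially many clusters then act together as a
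single mode of high frequency. The cluster is a tree, because trees can be
filled in very many orders; the same counting is familiar from the growth
of operators in imaginary time \cite{Bouch}.

Place a qubit on each vertex of a complete binary tree with
$m=2^h-1\geq3$ vertices and root $o$. Let $n_v$ project on the state ``up''
at the vertex $v$. Let $F_v$ flip $v$ if its children are up and its parent
is down, and vanish otherwise; conditions on absent neighbours are dropped.
Define
\be
D=\sum_vn_v-\frac12\sum_{v\neq o}F_v\ .
\ee
Identify a configuration with its set of up vertices, and call it
{\em closed} if it contains all descendants of its elements. The span of
the closed configurations is invariant under every $F_v$.

The only closed configuration containing the root is the full tree $f$,
and $D|f\rangle=m|f\rangle$. Let ${\cal C}$ be the set of all other closed
configurations, and let $f'=f\setminus\{o\}$. On the closed configurations,
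$F_o=|f\rangle\langle f'|+|f'\rangle\langle f|$. By the Perron--Frobenius
theorem, $D$ has on ${\cal C}$ a unique normalised ground state $g$ with
positive entries. Its energy $D_0$ lies in $[-m/2,0]$. Put
\[
\omega=m-D_0\in[m,3m/2]\ ,\qquad\lambda=\langle f'|g\rangle\ ,\qquad
\mu=\e^{-8m}\ .
\]

\begin{lemma}\label{tree}
One has $\lambda\geq\mu$. For real $y$ with $|y|\leq\mu$, one has on the
whole Hilbert space of the tree
\be
D-D_0+yF_o\geq-2y^2\lambda^2/\omega\ . \label{treeb}
\ee
\end{lemma}
All terms in the Dyson series of $\e^{-D/2}$ are non-negative. To go from
the empty set to $c\in{\cal C}$, divide the time $1/2$ into consecutive
windows of lengths $2^{-j-2}$, $j=0,1,\ldots$ Raise each vertex of $c$
during the window given by its height $j$ above the leaves. All these flips
are allowed. Since the heights in the tree add up to at most $m$, the times
of the flips range over a set of measure at least $2^{-3m}$. Hence
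$\langle c|\e^{-D/2}|\emptyset\rangle\geq\e^{-m/2}2^{-4m}$.

Passing through the empty set, one sees that every entry of
$P=\e^{-(D-D_0)}$ on ${\cal C}$ is at least
$\e^{-3m/2}2^{-8m}\geq\mu$. From $Pg=g$ it follows that $\lambda\geq\mu$.
Moreover, $P-\mu|g\rangle\langle g|$ has non-negative entries and the
positive eigenvector $g$, so its spectral radius is $1-\mu$. The gap of $D$
on ${\cal C}$ is therefore at least $\mu$.

Let $\Pi$ project on the complement of $g$ in the span of ${\cal C}$. On the
closed configurations, completing a square gives
\[
D-D_0+yF_o\geq\mu\Pi-\frac{y^2}{\omega}|f'\rangle\langle f'|
\geq\mu\Pi-\frac{2y^2}{\omega}\big(\lambda^2|g\rangle\langle g|+\Pi\big)\ .
\]
Since $2y^2/\omega\leq\mu$, this proves (\ref{treeb}) there.

It remains to treat the other configurations. Split each of them into its
largest closed subset $c\in{\cal C}$ and the non-empty remainder $U$. Write
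$F_v=F_v'+F_v''$, where $F_v'$ acts if all children of $v$ lie in $c$, and
$F_v''$ acts if one of them lies in $U$. These conditions do not involve
$n_v$. Thus $\pm F_v''$ is bounded by the indicator that $v$ has a child in
$U$, and all terms $F_v''$ together lower the energy by at most $|U|/2$.

The operator $F_o'$ vanishes on these configurations, and the other $F_v'$
leave $U$ unchanged. For fixed $U$, the operator
$\sum n_v-\frac12\sum F_v'$ is $|U|$ plus a matrix indexed by a subset of
${\cal C}$. This matrix has the same diagonal as $D$, and its other entries
are either those of $D$ or zero. On replacing the components of a vector by
their moduli, one sees that it is at least $D_0$. Hence
$D+yF_o\geq D_0+|U|/2$, and the lemma is proved.

Now let $S$ have the levels $0,\ldots,d-1$. For each $\alpha\geq1$, take
$k=\lceil d\omega^2/(8\mu^2\lambda^2)\rceil$ trees, labelled by
$(\alpha,j)$. This requires at most $d^2\e^{35m}$ qubits. With
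$\Gamma=8k\mu^2\lambda^2/\omega\geq d\omega$, define
\be
H=\sum_{\alpha\geq1}\Big[\Gamma|\alpha\rangle\langle\alpha|
+\sum_{j=1}^k\Big(D^{\alpha j}-D_0
+\mu\big(|0\rangle\langle\alpha|+|\alpha\rangle\langle0|\big)\,
F_o^{\alpha j}\Big)\Big]\ . \label{model}
\ee
For a unit vector $a$, the trees belonging to $\alpha$ feel the field
$y=2\mu\,{\rm Re}(\bar a_0a_\alpha)$. Here $|y|\leq\mu$ and
$y^2\leq4\mu^2|a_\alpha|^2$. By (\ref{treeb}), they contribute at least
$-\Gamma|a_\alpha|^2$ to $X(a)$. So $H$ is block-positive.

Let $\Psi_0$ be the state with $S$ in level $0$ and all trees in $g$. Let
$\Psi_1$ be the normalised sum, over all $(\alpha,j)$, of the states with
$S$ in level $\alpha$, the tree $(\alpha,j)$ in $f$, and all other trees in
$g$. The energies of $\Psi_0$ and $\Psi_1$ are $0$ and $\Gamma+\omega$. The
matrix element between them is
\[
V=\mu\lambda\sqrt{(d-1)k}\ ,\qquad V^2=(d-1)\,\Gamma\omega/8\ .
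\]
Take $x=V/(\Gamma+\omega)$, so that $x^2\leq1/8$. The normalised state
$\Psi\propto\Psi_0-x\Psi_1$ has the energy
\be
-\frac{V^2}{(\Gamma+\omega)(1+x^2)}\leq-\frac{2(d-1)\,\omega}{27}
\leq-\frac{dm}{27}\ . \label{gain}
\ee
Apart from terms acting on $S$ alone, $H$ consists of terms that involve at
most four qubits. Their total norm on any one qubit is at most $3$.

The factor $r$ is obtained from the Bacon--Shor code \cite{Bacon}. That
rows and columns can carry redundant records of incompatible observables
was emphasised by Riedel \cite{Riedel}. Replace each qubit by an
$\ell\times\ell$ array, where $\ell=\lfloor(r+4)/8\rfloor\geq r/11$. Encode
the basis state $s\in\{0,1\}$ as the uniform superposition of all binary
arrays whose columns all have parity $s$. On encoded states, the product
$\bar X_i$ of the $\sigma^x$ in row $i$ acts as $\sigma^x$, and the product
$\bar Z_j$ of the $\sigma^z$ in column $j$ acts as $\sigma^z$.

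Let $H_{ij}$ arise from (\ref{model}) by substituting $\bar X_i,\bar Z_j$
for $\sigma^x,\sigma^z$ in every array. These are anticommuting
involutions, so $H_{ij}$ is equivalent to $H\otimes1$ by a unitary on $E$.
Therefore
\[
\bar H=\frac{1}{6\ell}\sum_{i,j=1}^\ell H_{ij}
\]
is block-positive. Its terms involve at most $4(2\ell-1)\leq r$ qubits.
Each qubit lies in row $i$ or column $j$ for fewer than $2\ell$ pairs
$(i,j)$, so the total norm on each qubit is at most one. By (\ref{gain}),
the encoded state $\rho_{SE}$ of $\Psi$ has
$\tr\bar H\rho\leq-\ell dm/162$.

Finally, take the largest $m=2^h-1$ with $\e^{35m}\leq\sqrt N$. Then
$m\geq3$ and $m>(\ln N)/210$, and the number of qubits is at most
$r^2d^2\sqrt N\leq N$. Let $w_R$ be the sum of the norms of those terms of
$\bar H$ which involve exactly the group $R$. This is a system of weights.
For separable $\sigma$ one has $\tr\bar H\sigma\geq0$. If also
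$\sigma_S=\rho_S$, the terms acting on $S$ alone cancel in the difference,
and
\[
\sum_Rw_R\|\rho_{SR}-\sigma_{SR}\|_1\geq\tr\bar H(\sigma-\rho)
\geq\frac{\ell dm}{162}\geq\frac{dr\ln N}{4\times10^5}\ .
\]
This proves Theorem~\ref{lower}. Since $\bar H/\e$ is $1$-admissible,
Theorem~\ref{energy} is optimal as well.

\section{Conclusion}

The replacement of a superposition by an ensemble does not depend on the
special form of the state (\ref{vN}). For every interaction, one ensemble
accounts for the observations of all groups of at most $r$ fragments, with
a total error that grows only logarithmically with the size of the
environment. In the range of Theorem~\ref{lower}, the worst case has
exactly the order $dr\ln N$. The static form (\ref{static}) refers to no
time parameter and no initial condition. It therefore also covers
stationary states of a closed system, once a division into
finite-dimensional subsystems has been chosen.

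The constants are far too large for laboratory estimates, and the
improvement over earlier work is one of scaling. The order of
(\ref{sumrule}) is settled for $r\geq4$ and large $N$. I do not claim that
the powers of $d$ and $r$, or the logarithm, are optimal in the derived
bound (\ref{blanket}).

The theorem also leaves work for the dynamical theory of decoherence. It
asserts that a suitable measurement exists, but this measurement may be
trivial, and the states $\sigma_k$ need not be distinguishable. Which
pointer states are selected, and how fast, depends on the Hamiltonian. Nor
does the theorem decide between a real collapse and the coexistence of all
branches. It does show how little evidence for that decision can be
gathered by observers who hold only a few fragments each.

\end{document}
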